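\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{conv}{Conventions}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Tt}{\mathcal T}

\begin{document}
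\centerline{\bf THE ITERATED COX RINGS OF ALMOST HOMOGENEOUS $\mathbf{SL_2}$-THREEFOLDS}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a normal threefold with an action of $\SL_2$ having a dense orbit. Vezier proved that the iteration of Cox rings of $X$ stops after at most four steps, and he presented the Cox ring when the general stabilizer is cyclic. We describe the whole sequence, for every stabilizer. We give closed formulas for its length and its class groups, and a uniform presentation of each of its rings by transvectants of binary forms. We then compute the terms of an equivariant free resolution of each ring, and decide exactly when this resolution is minimal.
\end{abstract}

\section{Introduction}

Let $F$ be a finite subgroup of $G:=\SL_2$, and let $X$ be a normal embedding of $G/F$. These \textit{almost homogeneous $\SL_2$-threefolds} are the basic test case for varieties of complexity one with a dense orbit (\cite{LV}, \cite{Tim}). The Cox ring of $X$ is finitely generated. Its spectrum $\tilde X^{(1)}$ has a Cox ring in turn, and so on. This gives the \textit{iteration of Cox rings}
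\[
\tilde X^{(0)}:=X,\qquad \tilde X^{(i+1)}:=\Spec\Cox(\tilde X^{(i)}),
\]
introduced in \cite{ABHW}. Its \textit{length} $m(X)$ is the least $i$ such that $\Cl(\tilde X^{(i)})=0$.

Vezier proved in \cite{V2} that $m(X)\le 4$, with finer upper bounds depending on $F$. Bounds for Fano type varieties were later obtained by Braun and Moraga (\cite{BM}). Much less is known about the rings that make up the sequence. Their subalgebras of $U$-invariants, where $U\subset G$ is a maximal unipotent subgroup, are trinomial algebras (\cite{Pon}, \cite{V1}). The Cox ring itself was presented by Batyrev and Haddad for affine embeddings (\cite{BH}), and by Vezier when $F$ is cyclic. See also \cite{Fre} for homogeneous spaces. To our knowledge, no presentation was available for general embeddings with $F$ binary polyhedral, although only these can have $m(X)\geq 3$. In this paper we replace the bound on the length by a description of every term of the sequence, for every $X$.

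Let $Z$ be the normalization of $X$ in $k(G)$, and let $\Vv$ be its set of $G$-stable prime divisors. Apart from at most one of them, each has a \textit{base point} in $\PP^1$ (Section \ref{sec:val}). Let $C$ be the set of base points, and let $K\subset F$ be generated by the inertia groups of the elements of $\Vv$. These groups are given explicitly by Lemma \ref{lem:inertia}. Put
\[
F_0:=F,\qquad F_{i+1}:=K[F_i,F_i],\qquad X_i:=Z/F_i,\qquad \rho_i:=|\Vv/F_i|,
\]
and let $\ell$ be the least integer such that $F_\ell$ and $F_{\ell+1}$ have the same image in $\PGL_2$. In Section \ref{sec:it} we prove the following.

\begin{thmA}
For $i\ge1$ we have $\tilde X^{(i)}\simeq\Spec\Cox(X_{i-1})$ and
\[
\Cl(\tilde X^{(i)})\simeq\ZZ^{\rho_i-\rho_{i-1}}\times X^*\Big([F_{i-1},F_{i-1}]\big/[F_i,F_i][K,F_{i-1}]\Big).
\]
We have $m(X)=0$ if and only if $X=G/F$ with $F$ trivial or binary icosahedral. Otherwise:
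\begin{enumerate}
\item[(a)] $m(X)=1$ if $F$ is cyclic and fixes every point of $C$;
\item[(b)] $m(X)=2$ if $F$ is binary dihedral and $|C|\le2$;
\item[(c)] $m(X)=\ell+1$ in all other cases.
\end{enumerate}
\end{thmA}

The reduction of the iteration to a tower of finite covers is due to Braun (\cite{Bra}) and Vezier. Also, as observed in \cite{V2}, the length and the class groups can be computed case by case from results of Hausen and Wrobel on trinomial varieties (\cite{HW}, \cite{Wro}). What Theorem A adds is a closed form for the answer and for the tower. The next two theorems, which are our main results, then apply to each $X_i$, hence to every ring of the iteration.

Let $N$ be the order of the image of $F$ in $\PGL_2$. Let $O_1,\dots,O_\kappa$ be the $F$-orbits in $\PP^1$ which lie in $C$ or have fewer than $N$ points. If there are fewer than two, which forces $N=1$, we add arbitrary orbits to get $\kappa=2$. Put $d_i:=|O_i|$ and $n_i:=N/d_i$, and let $f_i$ be a binary form of degree $d_i$ vanishing on $O_i$. The space
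\[
E:=\Big\{c\in k^\kappa:\ \sum c_if_i^{n_i}=0\Big\}
\]
has dimension $\kappa-2$. Let $P$ be the polynomial ring in the coefficients of generic binary forms $S_1,\dots,S_\kappa$ of degrees $d_1,\dots,d_\kappa$, and in one variable $r_v$ for each $v\in\Vv/F$. The combinatorial data of $X$ define monomials $R_1,\dots,R_\kappa,w$ in the $r_v$, see \eqref{eq:mon}. Write $(\cdot,\cdot)_p$ for the $p$-th transvectant, and call $(i,j,p)$ \textit{admissible} if $i\le j$, $1\le p\le\min(d_i,d_j)$, and $p$ is even when $i=j$. Lemma \ref{lem:Q} reads off a form $Q_{ijp}$ of degree $p(\kappa-2)$ from the classical transvectant $(f_i,f_j)_p$. In Section \ref{sec:pres} we obtain:

\begin{thmB}
For every $F$ and $X$, the ring $\Cox(X)$ is the quotient of $P$ by the coefficients of the following identities of binary forms, in which the denominators cancel:
\begin{align}
c_1R_1S_1^{n_1}+\dots+c_\kappa R_\kappa S_\kappa^{n_\kappa}&=0&&(c\text{ in a basis of }E),\label{R1}\\
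(S_i,S_j)_p&=S_iS_j\Big(\frac{w}{S_1\cdots S_\kappa}\Big)^{p}Q_{ijp}(R_1S_1^{n_1},\dots,R_\kappa S_\kappa^{n_\kappa})&&((i,j,p)\text{ admissible}).\label{R2}
\end{align}
\end{thmB}

In Section \ref{sec:res} we turn to syzygies. Let $V_e$ be the simple $G$-module of dimension $e+1$, with $V_e=0$ for $e<0$. Put $W:=\bigoplus_iV_{d_i-1}$ and
\[
\Tt_q:=\bigoplus_{j=0}^{\kappa-2}\Lambda^jE\otimes\Big(\Lambda^{q-j}W\otimes V_{j(N+1)-q}\ \oplus\ \Lambda^{q-j+1}W\otimes V_{q-1-j(N+1)}\Big).
\]
A complex of free $P$-modules is called \textit{minimal} if its differentials vanish at the origin.

\begin{thmC}
The $P$-module $\Cox(X)$ has a $G$-equivariant free resolution with terms $P\otimes\Tt_q$. Its length is $(\kappa-2)(N+1)+1$, which is the codimension of $\tilde X^{(1)}$ in $\Spec P$.
\begin{enumerate}
\item[(a)] This resolution is minimal if and only if the monomial $w$ is not $1$.
\item[(b)] If $w=1$ and $\kappa\ge4$, then $\Tor_q^P(\Cox(X),k)\simeq\Tt_q$ for $q\le\kappa-3$, but not for $q=\kappa-2$.
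\end{enumerate}
If $w\ne1$ or $\kappa\geq4$, the equations of Theorem B form a minimal system.
\end{thmC}

The monomial $w$ equals $1$ only when all boundary valuations lie on non-central extremal rays of the valuation cones, and this condition is the same for all the $X_i$. Otherwise, Theorem C gives all Betti numbers of all iterated Cox rings. Proposition \ref{prop:three} completes the determination of minimal equations for all $X$ with $\Oo(X)=k$, apart from five classical threefolds whose Cox rings are known. When $w=1$ we do not determine all the higher Betti numbers (Remark \ref{rem:open}).

The proof of Theorem B uses horospherical contraction, as Brion did for wonderful varieties (\cite{Bri}) and Vezier for cyclic $F$. The proof of Theorem C uses the Kempf--Weyman technique (\cite{Wey}), and the answer has the shape of Schreyer's resolutions of complete intersections in scrolls (\cite{Sch}). For $N=1$, our equations are a specialization of those of Hochster's universal ring for resolutions of length two, which was resolved by Kustin and Weyman (\cite{KW}).

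\begin{conv}
The field $k$ is algebraically closed of characteristic zero. We write $B\supset U$ for the upper triangular Borel subgroup of $G$, and $X^*(H)$ for the character group of $H$. All $G$-modules are rational, so taking $U$-invariants is exact and faithful. The diagonalizable group with character group $M$ is $\Gamma_M$. For a multi-index $t$, we put $|t|:=\sum t_l$. Our reference on Cox rings is \cite{ADHL}.
\end{conv}

\section{Almost homogeneous $\SL_2$-threefolds}

\subsection{Covariants}\label{sec:cov}

The transvectants of binary forms $f,f'$ of degrees $e,e'$ are
\[
(f,f')_p:=\frac{(e-p)!\,(e'-p)!}{e!\,e'!}\sum_{l=0}^p(-1)^l\binom pl\frac{\partial^pf}{\partial x^{p-l}\partial y^l}\,\frac{\partial^pf'}{\partial x^l\partial y^{p-l}}.
\]
Let $A$ be a $G$-algebra, and let $s\in A^U$ have weight $e$. The \textit{covariant} of $s$ is the unique $G$-invariant form $S\in A\otimes k[\xi,\eta]_e$ whose leading coefficient, that of $\xi^e$, is $s$. Its coefficients span the $G$-module generated by $s$. Products and transvectants of covariants are covariants.

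Let $(g_1,g_2)$ and $(g_3,g_4)$ be the rows of $g\in G$. We identify $\Oo(G)^U=k[g_3,g_4]$ with $k[x,y]$, and $B\backslash G$ with $\PP^1$. The group $F$ acts on both from the right. The covariant of a form $f\in k[x,y]$ is $f^\sharp:=f(\xi g_3-\eta g_1,\xi g_4-\eta g_2)$. This substitution has determinant one, so $f\mapsto f^\sharp$ respects products and transvectants.

Let $k[S]$ be the polynomial ring in the coefficients of the generic forms $S_i$, with the $G$-action for which the $S_i$ are covariants, and let $s_i$ be their leading coefficients. By the Clebsch--Gordan formula, the coefficients of the admissible transvectants $(S_i,S_j)_p$ span the kernels of the Cartan products. These are the quadrics containing a rational normal scroll, and it is classical that they generate its ideal. Thus
\begin{equation}\label{eq:scroll}
k[S]\big/\big((S_i,S_j)_p\big)\simeq\bigoplus_{e\geq0}k[s_1,\dots,s_\kappa]_e\otimes V_e,
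\end{equation}
where $s_i$ has weight $d_i$ and the $V_e$ are multiplied as binary forms.

\subsection{Boundary divisors}\label{sec:val}

The group $F$ acts on $Z$, with quotient $X$. We view each $v\in\Vv$ as a valuation of $k(G)$, scaled so that $v(k(X)^*)=\ZZ$. We use the following standard facts (\cite{LV}, \cite{Tim}, see also the appendix of \cite{V2}). A $G$-invariant valuation of $k(G)$ takes all its values on $B$-eigenfunctions, that is, on homogeneous elements $f\in k(x,y)$. It is determined by its restriction to them, which has the form
\[
v(f)=a_v\operatorname{ord}_{z_v}(f)-b_v\deg f,\qquad z_v\in\PP^1,\quad a_v,b_v\in\QQ,\quad 0\le a_v\le 2b_v,\quad b_v>0.
\]
The \textit{base point} $z_v$ is only defined when $a_v>0$. Put $J:=\{i:O_i\subset C\}$. If $\kappa\geq3$, then $n_i\ge2$ for all $i\notin J$.

The quotient map $\PP^1\to\PP^1/F$ is given by a pencil $\Omega$ of forms of degree $N$, on which $F$ acts by a character $\lambda$. The $f_i^{n_i}$ are pairwise independent members of $\Omega$. Let $f_0$ be a general member. The Jacobian of a basis of $\Omega$ has degree $2N-2$ and character $\lambda^2$. It defines the ramification divisor, so it is proportional to $\prod_{i=1}^\kappa f_i^{n_i-1}$. Hence
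\begin{equation}\label{eq:RH}
d:=d_1+\dots+d_\kappa=(\kappa-2)N+2,
\end{equation}
and $\varphi:=f_1\cdots f_\kappa/f_0^{\kappa-2}$ is $F$-invariant of degree $2$. It follows that
\[
h_v:=n_ia_v=v(f_i^{n_i}/f_0)\quad(z_v\in O_i),\qquad\qquad\delta_v:=2b_v-a_v=-v(\varphi)
\]
are non-negative integers. With $v$ running through $\Vv/F$, we put
\begin{equation}\label{eq:mon}
R_i:=\prod_{z_v\in O_i}r_v^{h_v},\qquad w:=\prod_vr_v^{\delta_v}.
\end{equation}
So $R_i\neq1$ exactly when $i\in J$.

\begin{lem}\label{lem:inertia}
The order $e_v$ of the inertia group $I_v\subset F$ is the denominator of $b_v$. If $a_v>0$, then $I_v$ is the unique subgroup of this order in the stabilizer of $z_v$. If $a_v=0$, then $I_v\subset\{\pm1\}$.
\end{lem}
\begin{proof}
The value group of $v$ is $a_v\ZZ+b_v\ZZ=\delta_v\ZZ+b_v\ZZ$. It contains $\ZZ$, so it equals $\ZZ+b_v\ZZ$, and $e_v$ is the index of $\ZZ$ in it. If $a_v>0$, then $I_v$ fixes $z_v$, whose stabilizer is cyclic. If $a_v=0$, then $2b_v\in\ZZ$, so $e_v\le2$.
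\end{proof}

\subsection{The algebra $\Cox(X)^U$}

Let $\sigma_i$ and $L$ be the classes of the closures in $X$ of the divisors of $f_i$ and $f_0$ in $G/F$. Let $s_i\in\Cox(X)$ be the canonical section of the first of these divisors, and let $r_v$ be that of the $G$-stable divisor indexed by $v\in\Vv/F$. The divisors of $f_i^{n_i}/f_0$ and $\varphi$ give
\begin{equation}\label{eq:deg}
\deg s_i=\sigma_i,\qquad\deg R_i=L-n_i\sigma_i,\qquad\deg w=\sigma_1+\dots+\sigma_\kappa-(\kappa-2)L.
\end{equation}
Restriction to the open orbit is a morphism of $G$-algebras $\Cox(X)\to\Cox(G/F)\subset\Oo(G)$, injective on each homogeneous component (\cite[2.8.1]{V1}). We scale the sections so that $s_i\mapsto f_i$ and $r_v\mapsto1$.

\begin{thm}[{\cite{Pon}, \cite[3.1.4, 3.2.3, 3.2.4]{V1}}]\label{thm:U}
The ring $\Cox(X)$ is a finitely generated normal domain, and
\[
\Cox(X)^U=k[s_i,r_v]\Big/\Big(\sum c_iR_is_i^{n_i}:\ c\in E\Big).
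\]
\end{thm}

\section{Iteration of Cox rings}\label{sec:it}

\subsection{Class groups}

The group $I_v$ acts on a uniformizer of $v$, modulo higher order terms, by a faithful character $\theta_v$.

\begin{lem}\label{lem:Cl}
Let $K\subset H\subset F$. Then $\Cl(Z/H)$ is the group of pairs $(\chi,c)$, where $\chi\in X^*(H)$ and $c:\Vv\to\QQ$ is an $H$-invariant function such that
\[
e_vc(v)\in\ZZ\quad\text{and}\quad\chi_{|I_v}=\theta_v^{e_vc(v)}\qquad\text{for all }v.
\]
Pulling back to the quotient by a smaller such group amounts to restricting $\chi$.
\end{lem}
\begin{proof}
Since $K\subset H$, each $v$ has value group $\ZZ$ on $k(Z/H)$. Let $\Delta$ be a Weil divisor on $Z/H$. The ring $\Oo(G)$ is factorial with constant units. So the pullback of $\Delta$ to $G$ is the divisor of a function $f$, unique up to a scalar, and $f$ is an $H$-eigenfunction of some character $\chi$. Let $\Delta_v$ be the coefficient in $\Delta$ of the image of $v$, and put $c(v):=v(f)-\Delta_v$. As $I_v$ acts trivially on the residue field of $v$, we have $\chi_{|I_v}=\theta_v^{e_vv(f)}$. Hence $(\chi,c)$ is as stated. It is trivial exactly when $\Delta$ is principal.

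Conversely, given $(\chi,c)$, choose an eigenfunction $f\in k(G)^*$ of character $\chi$. Its divisor descends to $G/H$, and the integers $v(f)-c(v)$ supply the remaining coefficients of $\Delta$. The last assertion is clear.
\end{proof}

In particular $\Cl(X_i)$ has rank $\rho_i$, so $\dim\Cox(X_i)=3+\rho_i$. Its torsion classes are the pairs $(\chi,0)$ with $\chi\in X^*(F_i/F_{i+1})$. These are the classes of the eigensheaves of the cover $X_{i+1}\to X_i$. This cover is \'etale in codimension one, hence over the smooth locus. The next argument follows \cite{Bra} and \cite{V2}.

\begin{prop}\label{prop:tower}
For $i\ge1$ we have $\tilde X^{(i)}\simeq\Spec\Cox(X_{i-1})$, and $\Cl(\tilde X^{(i)})$ is the cokernel of $\Cl(X_{i-1})\to\Cl(X_i)$.
\end{prop}
\begin{proof}
Let $Y$ be the smooth locus of $X_{i-1}$, and let $Y'$ be its preimage in $X_i$. Both have only constant units, so their torsors under diagonalizable groups are determined by their types. Let $M$ be a complement of the torsion subgroup in $\Pic(Y)$. By the preceding remarks, the universal torsor $\hat Y$ is the $\Gamma_M$-torsor over $Y'$ whose type is the pullback $M\to\Pic(Y')$. This map is injective, and its image is that of $\Pic(Y)$. Since $\Gamma_M$ is a torus, $\hat Y$ has only constant units and $\Pic(\hat Y)=\Pic(Y')/M$.

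The quotient of the universal torsor $\hat Y'$ by $\Gamma_{\Pic(Y')/M}$ is $\hat Y$, and the type of $\hat Y'\to\hat Y$ is the identity. Thus $\Cox(\hat Y)\simeq\Cox(X_i)$. As $\hat Y$ is open in $\Spec\Cox(X_{i-1})$ with complement of codimension $\ge2$, we conclude by induction.
\end{proof}

\subsection{Proof of Theorem A}

By Proposition \ref{prop:tower}, $\Cl(\tilde X^{(i)})$ has rank $\rho_i-\rho_{i-1}$. A class $(\chi,c)\in\Cl(X_i)$ becomes torsion in it if and only if $c$ is $F_{i-1}$-invariant. For $\gamma\in F$ and $\iota\in I_v$ we have $\theta_{\gamma v}(\gamma\iota\gamma^{-1})=\theta_v(\iota)$. Therefore a given $\chi$ admits such a function $c$ if and only if $\chi_{|K}$ is invariant under conjugation by $F_{i-1}$, that is, $\chi$ is trivial on $[K,F_{i-1}]$. The class then comes from $X_{i-1}$ if and only if $\chi$ extends to $F_{i-1}$, that is, $\chi$ is trivial on $[F_{i-1},F_{i-1}]$. Restricting $\chi$ to this last group gives the formula for $\Cl(\tilde X^{(i)})$.

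If $\rho_i=\rho_{i-1}$, then every $c$ is $F_{i-1}$-invariant. So the same discussion gives, for $i\ge1$,
\begin{equation}\label{eq:crit}
\Cl(\tilde X^{(i)})=0\iff\rho_i=\rho_{i-1}\ \text{ and }\ [F_i,F_i]=[F_{i-1},F_{i-1}].
\end{equation}
By Lemma \ref{lem:Cl}, $\Cl(X)=0$ means that $\Vv=\emptyset$ and that $F$ is perfect. Since $G/F$ is affine, $\Vv=\emptyset$ means that $X=G/F$. Assume from now on that $m:=m(X)\geq1$.

In case (a), $F$ is abelian and acts trivially on $\Vv$, because $v$ is determined by $(z_v,a_v,b_v)$. So $m=1$ by \eqref{eq:crit}. In case (b), choose an orbit with two points which contains $C$. Its pointwise stabilizer is cyclic of index two, and it contains $K$ by Lemma \ref{lem:inertia}. Hence it contains $F_1$. So \eqref{eq:crit} fails for $i=1$ and holds for $i=2$.

Both conditions in \eqref{eq:crit} depend only on images in $\PGL_2$, whence $m\le\ell+1$. Suppose that $m\leq\ell$. We must show that we are in case (a) or (b). Put $H:=F_{m-1}$. Its normal subgroup $F_m$ has a smaller image in $\PGL_2$, the same derived group, and the same orbits in $\Vv$.

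This forces $H$ to be cyclic. Indeed, a binary dihedral group of order $4n$ has a derived group of order $n$, and its subgroups are cyclic or binary dihedral. The binary tetrahedral, octahedral and icosahedral groups have derived groups of orders $8,24,120$, while their proper normal subgroups have derived groups of orders at most $2,8,1$.

The image of $H$ in $\PGL_2$ is thus non-trivial and cyclic. It acts freely outside its two fixed points, so the equality of orbits forces $C$ to lie in this pair. If $m=1$, we are in case (a). If $m\ge2$, then $F$ is not abelian, since $\ell\geq2$. It normalizes $H$, so it preserves the pair. Hence it is binary dihedral, and we are in case (b).\qed

\begin{cor}
We have $m(X)=4$ if and only if $F$ is binary octahedral and every $a_v$ is an integer.
\end{cor}
\begin{proof}
We have $\ell\leq 3$, with equality exactly when $F$ is binary octahedral and $K\subset\{\pm1\}$. The last condition means that all $2b_v=a_v+\delta_v$ are integers.
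\end{proof}

The embedding $X_i$ of $G/F_i$ has the same triples $(z_v,a_v,b_v)$ as $X$. Its data are therefore obtained by replacing $F$ with $F_i$ in Section \ref{sec:val}. In particular the $\delta_v$ do not change.

\section{Presentation by generators and relations}\label{sec:pres}

For an admissible triple $(i,j,p)$, let $\alpha\in\ZZ^\kappa$ be the sum of the $i$-th and $j$-th basis vectors. Then $\alpha_l\le p$ for all $l$.

\begin{lem}\label{lem:Q}
There is a form $Q_{ijp}=\sum_tq_tT^t\in k[T_1,\dots,T_\kappa]$ of degree $p(\kappa-2)$, whose monomials satisfy $n_lt_l\geq p-\alpha_l$ for all $l$, such that
\[
(f_i,f_j)_p\,(f_1\cdots f_\kappa)^p=f_if_j\,Q_{ijp}(f_1^{n_1},\dots,f_\kappa^{n_\kappa}).
\]
\end{lem}
\begin{proof}
We may assume that $\Phi:=(f_i,f_j)_p\prod_lf_l^{p-\alpha_l}$ is not zero. By Section \ref{sec:val}, it has the same degree and the same character as $f_0^{p(\kappa-2)}$. Their ratio is a rational function on $\PP^1/F$, so $\Phi$ is a scalar times a product of $p(\kappa-2)$ members of $\Omega$. At least $(p-\alpha_l)/n_l$ of these are proportional to $f_l^{n_l}$. Replace them by multiples of $T_l$, and the other factors by the corresponding linear forms in $T_1,T_2$.
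\end{proof}

Fix such forms. Relation \eqref{R2} is then the polynomial identity
\begin{equation}\label{R2bis}
(S_i,S_j)_p=w^p\sum_tq_t\prod_lR_l^{t_l}S_l^{n_lt_l+\alpha_l-p}.
\end{equation}
For $p=1$ it reads
\begin{equation}\label{eq:jac}
(S_i,S_j)_1=\gamma_{ij}\,w\prod_{l\ne i,j}R_lS_l^{n_l-1}.
\end{equation}
The Jacobian of $f_i^{n_i}$ and $f_j^{n_j}$ is $N^2f_i^{n_i-1}f_j^{n_j-1}(f_i,f_j)_1$. Hence $\gamma_{ij}=f_i^{n_i}\wedge f_j^{n_j}\neq0$, for an identification $\Lambda^2\Omega\simeq k$ which does not depend on $i,j$.

\begin{lem}\label{lem:gen}
Let $A$ be a $G$-algebra generated by a subalgebra $A_0\subset A^G$ and by the coefficients of covariants $S_1,\dots,S_\kappa$. Suppose that \eqref{R2bis} holds for some $R_l,w\in A_0$. Then $A^U$ is generated over $A_0$ by the leading coefficients $s_i$.
\end{lem}
\begin{proof}
Filter $A$ by giving degree $d_i$ to the coefficients of $S_i$, and degree $0$ to $A_0$. This filtration is $G$-stable. The right-hand side of \eqref{R2bis} has degree $d_i+d_j-2p<d_i+d_j$. So $\operatorname{gr}A$ is a quotient of the tensor product of $A_0$ with the ring \eqref{eq:scroll}. It follows that $\operatorname{gr}(A^U)=(\operatorname{gr}A)^U$ is generated over $A_0$ by the $s_i$, and then so is $A^U$.
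\end{proof}

\begin{proof}[Proof of Theorem B]
Define $P\to\Cox(X)$ by sending $S_i$ to the covariant of the section $s_i$. By \eqref{eq:deg}, relations \eqref{R1} and \eqref{R2bis} are homogeneous, of degrees $L$ and $\sigma_i+\sigma_j$. So they can be checked in $\Oo(G)$, where $S_i=f_i^\sharp$ and $R_l=w=1$. There they follow by applying $\sharp$ to the identities which define $E$ and $Q_{ijp}$.

Let $A$ be the quotient of $P$ by these relations. By Lemma \ref{lem:gen}, $A^U$ is generated by the $s_i$ and the $r_v$. They satisfy the relations of Theorem \ref{thm:U}, which are the leading coefficients of \eqref{R1}. Hence $A^U\to\Cox(X)^U$ is bijective, and so is $A\to\Cox(X)$.
\end{proof}

\begin{ex}
Let $F$ be binary icosahedral and $\kappa=3$, with $(d_1,d_2,d_3)=(12,20,30)$ and $(n_1,n_2,n_3)=(5,3,2)$. The inequalities of Lemma \ref{lem:Q} alone show that $(S_1,S_1)_p=0$ for $p=4,8,10$. They also show that for $p=2,6,12$ this transvectant is a scalar multiple of
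\[
w^2R_2R_3\,S_2,\qquad w^6R_1R_2^2R_3^3\,S_1,\qquad w^{12}R_1^2R_2^4R_3^6,
\]
respectively.
\end{ex}

\section{Free resolutions}\label{sec:res}

\subsection{A universal ring}

We now regard $R_1,\dots,R_\kappa,w$ as independent variables. Let $P^u:=k[S][R_1,\dots,R_\kappa,w]$, and let $\Rr$ be its quotient by \eqref{R1} and \eqref{R2bis}. Formulas \eqref{eq:deg} grade both rings by the \textit{free} abelian group on $\sigma_1,\dots,\sigma_\kappa,L$. The values $\sigma_i=d_i-1/\kappa$ and $L=N$ give every variable a positive degree. So $\Rr$ has a minimal graded free resolution $(\mathbb F,\partial)$ over $P^u$, which we may take $G$-equivariant. Put
\[
A:=k[s_1,\dots,s_\kappa,R_1,\dots,R_\kappa]\Big/\Big(\sum c_iR_is_i^{n_i}:\ c\in E\Big).
\]
The ring $k[s,R]$ is free over its polynomial subring generated by the $R_is_i^{n_i}$. Hence $A$ is defined by a regular sequence of length $\kappa-2$.

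\begin{lem}\label{lem:nzd}
We have $\Rr^U=A[w]$, and $w$ is not a zero divisor in $\Rr$.
\end{lem}
\begin{proof}
The map $A[w]\to\Rr^U$ is onto by Lemma \ref{lem:gen}. Its kernel is spanned by elements which are homogeneous for both the degree and the weight. The degree of a monomial $s^eR^tw^p$ has coordinates $e_i-n_it_i+p$ and $|t|-p(\kappa-2)$. By \eqref{eq:RH},
\[
\sum d_i(e_i-n_it_i+p)+N\big(|t|-p(\kappa-2)\big)=\sum d_ie_i+2p.
\]
So the degree and the weight determine $p$, $|t|$ and all $e_i-n_it_i$. A homogeneous element is therefore a monomial times $Q(R_1s_1^{n_1},\dots,R_\kappa s_\kappa^{n_\kappa})$, for some form $Q$.

Suppose that it vanishes in $\Rr$. Apply the map $\Rr\to\Oo(G)$ given by $S_i\mapsto f_i^\sharp$ and $R_i,w\mapsto1$. We get $Q(f_1^{n_1},\dots,f_\kappa^{n_\kappa})=0$. A basis of $\Omega$ is algebraically independent, so $Q$ lies in the ideal generated by the $\sum c_iT_i$ with $c\in E$. Thus the element vanishes in $A[w]$. Finally, the annihilator of $w$ is a $G$-module with no non-zero $U$-invariants.
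\end{proof}

\begin{prop}\label{prop:univ}
We have $\mathbb F_q\simeq P^u\otimes\Tt_q$. More precisely, $\Tor_q^{P^u}(\Rr,k)$ is the direct sum of the modules
\begin{equation}\label{eq:type}
\bigotimes_i\Lambda^{\alpha_i}V_{d_i-1}\otimes\Lambda^jE\otimes H^\varepsilon\big(\PP^1,\Oo(jN-|\alpha|)\big),\qquad\varepsilon\in\{0,1\},\quad|\alpha|+j-\varepsilon=q,
\end{equation}
and this summand has degree $\sum\alpha_i\sigma_i+jL$.
\end{prop}
\begin{proof}
Put $P_0:=P^u/(w)$, with homogeneous maximal ideal $\mathfrak m$. By Lemma \ref{lem:nzd}, it suffices to compute $\Tor^{P_0}(\Rr/(w),k)$. By \eqref{eq:scroll}, we have $\Rr/(w)=\bigoplus_{e\geq0}A_e\otimes V_e$, where $A_e$ is the part of weight $e$. On $\PP^1=G/B$, consider the sheaf of algebras
\[
\mathcal A:=\bigoplus_{e\ge0}A_e\otimes\Oo(e).
\]
Then $H^0(\mathcal A)=\Rr/(w)$ and $H^1(\mathcal A)=0$.

The evaluation $V_{d_i}\otimes\Oo\to\Oo(d_i)$ is onto, with kernel $V_{d_i-1}\otimes\Oo(-1)$. So $\mathcal A=(P_0\otimes\Oo)/\mathcal I$, where $\mathcal I$ is generated, locally on $\PP^1$, by a regular sequence contained in $\mathfrak m\otimes\Oo$. This sequence consists of a basis of $W\otimes\Oo(-1)$, followed by the $\kappa-2$ equations of $A$. These two sets of generators lie in different degrees, namely the $\sigma_i$ and $L$. Hence
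\[
\mathcal N:=\mathcal I/\mathfrak m\mathcal I\simeq\big(W\otimes\Oo(-1)\big)\oplus\big(E\otimes\Oo(N)\big).
\]
Let $\mathcal K$ be the Koszul complex of $\mathcal A$ on the variables of $P_0$. Its homology sheaves are $\mathcal Tor_q^{P_0\otimes\Oo}(\mathcal A,\Oo)=\Lambda^q\mathcal N$. Its terms have no higher cohomology, so its hypercohomology is the Koszul homology of $\Rr/(w)$. On a curve, the spectral sequence with terms $H^\varepsilon(\Lambda^q\mathcal N)$ degenerates. Therefore
\[
\Tor_q^{P_0}(\Rr/(w),k)\simeq H^0(\Lambda^q\mathcal N)\oplus H^1(\Lambda^{q+1}\mathcal N).
\]
This gives \eqref{eq:type}. It is $\Tt_q$ because $H^0(\Oo(e))\simeq V_e\simeq H^1(\Oo(-e-2))$.
\end{proof}

We say that generators in \eqref{eq:type} have \textit{type} $(\alpha,j,\varepsilon)$. Note that $|\alpha|\le jN$ if $\varepsilon=0$, and that $|\alpha|\geq jN+2$ if $\varepsilon=1$. Suppose that a monomial $w^pR^t$ occurs in an entry of $\partial$ from type $(\alpha,j,\varepsilon)$ to type $(\alpha',j',\varepsilon')$. Comparing degrees gives the first two of the following identities, and comparing homological degrees then gives the third:
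\begin{equation}\label{eq:bal}
\alpha_l=\alpha_l'+p-n_lt_l,\qquad j'=j+p(\kappa-2)-|t|,\qquad 2p-\sum(n_l-1)t_l=1+\varepsilon-\varepsilon'.
\end{equation}
By \eqref{eq:RH}, the degrees of $w,R_1,\dots,R_\kappa$ are linearly independent. So an entry contains at most one such monomial.

\begin{lem}\label{lem:tors}
Some entry of $\partial_{\kappa-1}$ contains a pure power of $w$.
\end{lem}
\begin{proof}
Let $k[w]$ be the quotient of $P^u$ by all the other variables. If the lemma fails, then $\Tor_{\kappa-2}^{P^u}(\Rr,k[w])$ is a submodule of a free $k[w]$-module. This module is the Koszul homology of $\Rr$ on those variables. We exhibit a non-zero class killed by $w$.

Let $\mathbf e_l$ be the Koszul generator with boundary $s_l$. For $c\in E$, the element $\sum_lc_lR_ls_l^{n_l-1}\mathbf e_l$ is a cycle. Let $\zeta$ be the product of these cycles over a basis of $E$. The map $\Rr\to A$ given by $S_l\mapsto s_l\xi^{d_l}$ and $w\mapsto0$ sends $\zeta$ to a generator of $\Tor_{\kappa-2}^{k[s,R]}(A,k)=\Lambda^{\kappa-2}E$. So $\zeta$ is not a boundary.

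Put $\omega:=\mathbf e_1\wedge\dots\wedge\mathbf e_\kappa$, and let $\iota_l$ be the contraction dual to $\mathbf e_l$. The $\gamma_{ij}$ are the $2\times2$ minors of the map $k^\kappa\to\Omega$ whose kernel is $E$. Hence, up to a non-zero scalar,
\[
\zeta=\sum_{i<j}\gamma_{ij}\Big(\prod_{l\ne i,j}R_ls_l^{n_l-1}\Big)\iota_i\iota_j\omega.
\]
Write $S_l=s_l\xi^{d_l}+d_ls_l'\xi^{d_l-1}\eta+\cdots$. The leading coefficient of \eqref{eq:jac} gives
\[
w\zeta=\sum_{i<j}(s_is_j'-s_js_i')\,\iota_i\iota_j\omega=\Big(\sum_is_i\iota_i\Big)\Big(\sum_js_j'\iota_j\omega\Big),
\]
which is a boundary.
\end{proof}

\subsection{Proof of Theorem C}

Substitute the monomials \eqref{eq:mon} to get a map $P^u\to P$. By Theorem B, $\Rr\otimes_{P^u}P=\Cox(X)$. Since $\dim W=d$, formula \eqref{eq:type} shows that $\mathbb F$ has length $d+\kappa-3=(\kappa-2)(N+1)+1$. This equals
\[
\dim P-\dim\Cox(X)=(d+\kappa+\rho_0)-(3+\rho_0).
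\]
The complex $\mathbb F\otimes P$ is split exact at the primes outside $\Spec\Cox(X)$. It is thus exact outside a closed subset whose codimension is its length. By the acyclicity lemma of Peskine and Szpiro (\cite{PS}), it resolves $\Cox(X)$.

A constant term of $\mathbb F\otimes P$ comes from a monomial $w^pR^t$ with $t_l=0$ for $l\in J$, and with $p=0$ unless $w=1$. If $w=1$, then $\partial_{\kappa-1}$ has a non-zero constant term by Lemma \ref{lem:tors}, since there is no other such monomial in that entry to cancel it. The resolution is then not minimal, and $\Tor_{\kappa-2}$ is smaller than $\Tt_{\kappa-2}$.

Suppose that $w\neq1$. If $\kappa=2$, the only entry is $(S_1,S_2)_1-\gamma_{12}w$, which vanishes at the origin. If $\kappa\ge3$, a constant term has $p=0$, and $n_l\geq2$ whenever $t_l>0$. As $1+\varepsilon-\varepsilon'\geq0$, the third identity in \eqref{eq:bal} forces $t=0$. This contradicts the minimality of $\mathbb F$, and proves (a).

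Now let $\kappa\ge4$ and $w=1$, and suppose that $\partial_q$ has a constant term. As above, $p\geq1$. By \eqref{eq:bal}, we have $|t|\le 2p-1-\varepsilon+\varepsilon'$, and hence
\[
j'+\varepsilon'\ \geq\ j+\varepsilon+p(\kappa-4)+1.
\]
Here $j+\varepsilon\ge1$, because $q\geq1$. Also $|\alpha'|\geq2\varepsilon'$. Therefore $q-1=|\alpha'|+j'-\varepsilon'\geq j'+\varepsilon'\ge\kappa-2$. So $\partial_1,\dots,\partial_{\kappa-2}$ vanish at the origin, which proves (b).

Finally, suppose that $w\ne1$ or $\kappa\geq4$. Then $\partial_1$ and $\partial_2$ vanish at the origin, so the ideal of relations needs $\dim\Tt_1=\binom d2+(\kappa-2)(N+1)$ generators. This is the number of our equations. Indeed, \eqref{R1} gives $(\kappa-2)(N+1)$ of them, and \eqref{R2} gives $d_id_j$ for each pair $i<j$ and $\binom{d_i}2$ for each $i=j$.\qed

\begin{ex}
Let $F$ be binary octahedral, and let $X$ have a single boundary divisor, with $a_v=b_v=1$ and $z_v$ general. Then $K=1$, $w\neq1$ and $m(X)=4$. The four iterated Cox rings are as follows.
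\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$i$ & $|F_{i-1}|$ & $(N,\kappa)$ & $\dim\tilde X^{(i)}$ & variables & minimal equations & $\Cl(\tilde X^{(i)})$\\
\hline
$1$ & $48$ & $(24,4)$ & $4$ & $55$ & $1275$ & $\ZZ\times\ZZ/3$\\
$2$ & $24$ & $(12,5)$ & $5$ & $45$ & $742$ & $\ZZ^4\times(\ZZ/2)^2$\\
$3$ & $8$ & $(4,9)$ & $9$ & $45$ & $470$ & $\ZZ^{18}\times\ZZ/2$\\
$4$ & $2$ & $(1,24)$ & $27$ & $72$ & $320$ & $0$\\
\hline
\end{tabular}
\end{center}
\end{ex}

\subsection{Minimal equations in the remaining cases}

If $w=1$ and $|C|\le2$, then $\Oo(X)\neq k$. Indeed, either $X=G/F$, or $C$ lies in an $F$-stable pair of points. In the second case, the quadratic form $f$ vanishing on this pair has $v(f)=-\delta_v=0$ for all $v$, so $f^{|F|}\in\Oo(X)$. Hence, when $\Oo(X)=k$, Theorem C gives minimal equations except in the following situation.

\begin{prop}\label{prop:three}
Suppose that $w=1$, $\kappa=3$ and $|C|\geq3$.
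\begin{enumerate}
\item[(i)] If $n_l\ne2$ for all $l\notin J$, the coefficients of \eqref{R2} minimally generate the ideal of relations.
\item[(ii)] Otherwise, number the orbits so that $1\in J$, $3\notin J$ and $n_3=2$. Exclude the case where $F$ is cyclic, and the cases where $J=\{1\}$ and $n_2=3$. Then the coefficients of the relations \eqref{R2} with $i,j\in\{1,2\}$ minimally generate the ideal of relations.
\end{enumerate}
\end{prop}
\begin{proof}
\textit{Generation.} The covariant $S_1(S_2,S_3)_1+S_2(S_3,S_1)_1+S_3(S_1,S_2)_1$ has leading coefficient zero, so it vanishes identically. By \eqref{eq:jac}, relation \eqref{R1} therefore follows from \eqref{R2}. This settles generation in (i).

In (ii) we have $d_1,d_2\geq2$ and $d_3=d_1+d_2-2$. It suffices to prove generation for $\Rr':=\Rr/(w-1,R_3-1)$, as a quotient of $k[S][R_1,R_2]$. This ring is positively graded by $\sigma_1=d_1-1$, $\sigma_2=d_2-1$, $\sigma_3=d_3$ and $L=N$. By Lemma \ref{lem:nzd}, its algebra of $U$-invariants is defined by a single equation, monic of degree two in $s_3$. So $R_1,R_2$ is a regular sequence on $\Rr'$, and by Nakayama's lemma we may work modulo $(R_1,R_2)$. The selected relations become
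\[
(S_1,S_2)_1=\gamma_{12}S_3,\qquad (S_i,S_j)_p=0\quad(i,j\le2,\ p\geq2).
\]
The first one eliminates $S_3$. The others are the quadrics defining the K3 carpet on the scroll of type $(d_1,d_2)$. By Eisenbud and Schreyer (\cite[Sec. 3]{ES}), they define a three-dimensional Cohen--Macaulay ring with $h$-vector $(1,d_1+d_2-1,d_1+d_2-1,1)$. This ring has dimension $(d_1+d_2)\nu^2+2$ in degree $\nu\geq1$. It surjects onto $\Rr'/(R_1,R_2)$, whose algebra of $U$-invariants is $k[s_1,s_2,s_3]/(s_3^2)$, with $s_3$ in degree two. In degree $\nu$ this quotient has dimension
\[
\sum_{e_1+e_2=\nu}(e_1d_1+e_2d_2+1)+\sum_{e_1+e_2=\nu-2}(e_1d_1+e_2d_2+d_3+1)=(d_1+d_2)\nu^2+2.
\]
So the two rings coincide.

\textit{Minimality.} No relation has a constant term. Indeed, a constant term in \eqref{R2bis} requires $d_i=d_j=p$, and $\alpha_l=p$ for $l\in J$. This would give $|C|=\sum_{l\in J}\alpha_l\le2$.

By the count at the end of the proof of Theorem C, our equations minimally generate the ideal of $\Rr$. So we may take them as the entries of $\partial_1$. It then suffices to show that no entry of $\partial_2$ whose target is a selected relation has a constant term. Such a target has type $(\alpha',0,1)$. The source has $j\le1$ and $|\alpha|+j-\varepsilon=2$, which forces $j+\varepsilon=1$. For a constant term, \eqref{eq:bal} gives
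\[
p=|t|-j,\qquad\sum(3-n_l)t_l=1+j.
\]
In case (i) the last sum is $\le0$, a contradiction. In case (ii) we have $t_1=0$ and $\alpha_3'=0$, so
\[
0\le\alpha_3=p-2t_3=(4-n_2)t_2-1-2j.
\]
Hence $2\notin J$ and $n_2\in\{2,3\}$. If $n_2=2$, then $|C|=d_1=2$. The case $n_2=3$ was excluded.
\end{proof}

\begin{rem}
There are five excluded cases in (ii). If $F$ is cyclic, it has order $4$. The relations then express $S_3$ and the two variables $r_v$ in terms of $S_1,S_2$, and $\Cox(X)$ is a polynomial ring in five variables. In the other cases $d_1\in\{3,4,6,12\}$, and $X$ agrees in codimension one with the closure of $G\cdot[f_1]$ in $\PP(V_{d_1})$. This closure is $\PP^3$, the smooth quadric, the quintic del Pezzo threefold or the Mukai--Umemura threefold (\cite{MU}), and $\Cox(X)$ is its homogeneous coordinate ring.
\end{rem}

\begin{rem}\label{rem:open}
When $w=1$ and $q\geq\kappa-2$, Theorem C only bounds the $q$-th Betti number from above by $\dim\Tt_q$. The proof of Proposition \ref{prop:three} shows that the exact values include the Betti tables of certain K3 carpets, for instance that of type $(12,20)$. We leave these values open.
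\end{rem}

\end{document}
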